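\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\usepackage[margin=1.2in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\BLS}{\mathcal{L}}
\newcommand{\Sob}{\mathcal{H}}
\newcommand{\Cr}{\mathcal{C}}

\begin{document}
\title{Loop soup winding fields at all intensities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{60G60, 60J65, 82B20, 82B41}

\begin{abstract}
We determine the limit of the winding field of the Brownian loop soup for every intensity and every angle. Van de Brug, Camia and Lis constructed this field when its conformal dimension $\Delta$ is less than $1/2$. We show that it also exists at $\Delta=1/2$, owing to a logarithmic factor in the two-point function, and that for $\Delta>1/2$ the limit is a white noise independent of the soup. For $\Delta\le 1/2$ we find the exact Sobolev regularity, endpoint included, in any bounded simply connected domain.

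We also obtain the scaling limit, as a random distribution, of the spin field of the random walk loop soup at every intensity $\lambda$. It is a multiple of the winding field for $\lambda<4$, a white noise for $\lambda>4$, and an independent sum of the two for $\lambda=4$.
\end{abstract}

\maketitle

\section{Introduction}

The Brownian loop soup of Lawler and Werner \cite{LW} is a conformally invariant Poisson process of planar loops, governed by an intensity $\lambda>0$. Its lattice counterpart is the random walk loop soup of Lawler and Trujillo Ferreras \cite{LTF}. Camia, Gandolfi and Kleban \cite{CGK} considered the field $e^{i\beta N(z)}$, where $N(z)$ is the total winding of the Brownian loops around $z$. They showed that its renormalized correlation functions are conformally covariant, with dimension $\Delta=\lambda\beta(2\pi-\beta)/8\pi^2$.

Van de Brug, Camia and Lis \cite[Theorem 5.1]{BCL} proved that the renormalized field itself converges in the Sobolev space $\Sob^{-\alpha}$, provided that $\Delta<1/2$, $\alpha>3/2$ and the domain is smooth. They also introduced a $\pm1$-valued spin field on the lattice, corresponding to $\beta=\pi$, and proved convergence of its correlation functions. Le Jan \cite{LJ}, using a conformal variant of the cutoff, obtained convergence against test functions in every $L^p$ for $\lambda<4$, and left open what happens for $\lambda\geq4$. The related layering fields are treated in \cite{CGPR}, again for $\Delta<1/2$.

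In Section~\ref{sec:winding} we settle the remaining range, for the cutoff of \cite{BCL}. The winding field exists if and only if $\Delta\le1/2$, and beyond this value one finds white noise. We also remove the smoothness assumption and replace $\alpha>3/2$ by a necessary and sufficient condition. Existence at $\Delta=1/2$ is in contrast with imaginary Gaussian multiplicative chaos, which already degenerates to white noise at its threshold \cite{LRV,JSW}. The reason is that, in the bulk, the two-point function has order
\[
|z-w|^{-4\Delta}\Big(\log\frac1{|z-w|}\Big)^{-\lambda},
\]
and $\Delta=1/2$ forces $\lambda\geq4$. The singularity is therefore integrable. This is consistent with \cite[Proposition 5.3]{BCL}, where non-integrability at $\Delta=1/2$ comes from the boundary of the domain.

In Section~\ref{sec:spin} we find the scaling limit of the spin field for all $\lambda$. At $\lambda=4$ the winding field and a white noise appear together.

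The estimates behind these results are proved in Section~\ref{sec:estimates}, and they build on several known ideas. The martingale structure of the field and nearest-neighbor bounds on its moments were used by Le Jan \cite{LJ}. Integration along nearest-neighbor graphs is familiar from Coulomb gases, see \cite{JSW}. The $\log\log$ growth of the mass of loops joining two distant scales is due to Field and Lawler \cite{FL}, and we use the decomposition of such loops given by Dub\'edat \cite{Dub}. Our reflection argument is in the spirit of the cancellations for signed loop weights in \cite{BLV}. For $\beta=\pi$, Aru and Lupu \cite{AL} recently computed the two-point function exactly, following the twist field computations of \cite{DFMS}, in which logarithms of the above kind occur. We do not use exact formulas, since we need bounds for all angles and any number of points, uniformly in the cutoff and also on the lattice.

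\section{Convergence of Brownian winding fields}\label{sec:winding}

Let $D\subset\IC$ be a bounded simply connected domain, let $d(z)=\dist(z,\partial D)$, and let $B(z,R)$ denote an open disk. The Brownian loop measure is $\mu=\iint(2\pi t^2)^{-1}\mu^{br}_{z,t}\,dt\,dz$, where $\mu^{br}_{z,t}$ is the law of the Brownian bridge of duration $t$ rooted at $z$. We write $\mu_D$ for its restriction to loops in $D$, $\BLS_D$ for the Poisson process of intensity $\lambda\mu_D$, and $\langle\cdot\rangle_D$ for expectation. A superscript $\delta$ on $\mu_D$ or $\BLS_D$ means that only loops of diameter larger than $\delta$ are kept. Fix $\beta\in(0,\pi]$, let $N_\gamma(z)$ be the winding number of $\gamma$ around $z$, and set
\[
V^\delta(z)=\exp\Big(i\beta\sum_{\gamma\in\BLS^\delta_D}N_\gamma(z)\Big),\qquad \Delta=\lambda\frac{\beta(2\pi-\beta)}{8\pi^2}\le\frac\lambda8 .
\]
We write $V^\delta_{+1}=V^\delta$, $V^\delta_{-1}=\overline{V^\delta}$ and $V^\delta(f)=\int V^\delta f$. Since $\mu$ is invariant under reversal of orientation, for signs $e_j=\pm1$ we have
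\begin{equation}\label{eq:poisson}
\Big\langle\prod_{j=1}^nV^\delta_{e_j}(z_j)\Big\rangle_D=\exp\Big[-\lambda\int\Big(1-\cos\Big(\beta\sum_je_jN_\gamma(z_j)\Big)\Big)d\mu_D^\delta\Big].
\end{equation}
By \cite[Lemma A.2]{CGK}, the loops with $N_\gamma(z)=k\neq0$ and $\delta<\diam\gamma\le R$ have mass $\log(R/\delta)/2\pi^2k^2$. Hence
\begin{equation}\label{eq:onepoint}
\int_{\delta<\diam\gamma\le R}(1-\cos\theta N_\gamma(z))\,d\mu=\frac{\theta(2\pi-\theta)}{4\pi^2}\log\frac R\delta,\qquad\theta\in[0,2\pi].
\end{equation}
It follows that, for distinct points, $\delta^{-2n\Delta}$ times \eqref{eq:poisson} is constant for small $\delta$. We denote this constant by $\langle\prod_jV_{e_j}(z_j)\rangle_D$. These are the conformally covariant functions of \cite[Theorem 4.3]{CGK}.

Let $u_i$ be orthonormal Dirichlet eigenfunctions of the Laplacian in $D$, with eigenvalues $\Lambda_i>0$. For $\alpha>0$, the space $\Sob^{-\alpha}$ is the completion of $L^2(D)$ in the norm $\|h\|_{-\alpha}^2=\sum_i\Lambda_i^{-\alpha}|\int hu_i|^2$.

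\begin{theorem}[Existence and regularity]\label{thm:main}
Let $\Delta\le1/2$. There is a random distribution $V$, measurable with respect to $\BLS_D$, such that $\langle\|\delta^{-2\Delta}V^\delta-V\|_{-\alpha}^2\rangle_D\to0$ as $\delta\to0$ whenever
\begin{equation}\label{eq:cond}
\alpha>2\Delta,\qquad\text{or}\qquad\alpha=2\Delta\ \text{ and }\ \lambda>1 .
\end{equation}
If \eqref{eq:cond} fails, then almost surely $V\notin\Sob^{-\alpha}$. For $f\in C_c^\infty(D)$, we have $\delta^{-2\Delta}V^\delta(f)\to V(f)$ in $L^p$ for every $p<\infty$. The moments of $V$ are given by the functions $\langle\prod_jV_{e_j}(z_j)\rangle_D$, and they determine its law.
\end{theorem}

Let $W$ be a standard real white noise if $\beta=\pi$. If $\beta<\pi$, let $W=(W_1+iW_2)/\sqrt2$, with $W_1,W_2$ independent standard real white noises. Put
\[
v_\delta=\delta\,(\log1/\delta)^{-\lambda/2}.
\]

\begin{theorem}[White noise limit]\label{thm:noise}
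Let $\Delta>1/2$. There is $\kappa=\kappa(\lambda,\beta)\in(0,\infty)$ such that, for all $\chi\in C_c^\infty(D)$ and $\alpha>1$, the field $\chi v_\delta^{-1}V^\delta$ converges in law in $\Sob^{-\alpha}$ to $\kappa\chi W$. The same holds conditionally on any event of positive probability determined by $\BLS_D$.
\end{theorem}

The last statement says that the limit is independent of the soup. In particular, for $\Delta>1/2$ no deterministic normalization makes $V^\delta(f)$ converge in probability to a nonzero limit.

Both theorems rest on the next three propositions, which are proved in Section~\ref{sec:estimates}. Positive constants $c,C$ may depend on $\lambda$ and $\beta$, and on the domain, compact sets and other parameters fixed in the statement at hand. Define
\[
L(t)=1+\log^+t,\qquad g(t)=\begin{cases}t^{-2\Delta},&t\ge1,\\ L(1/t)^{\lambda/2},&0<t<1.\end{cases}
\]
The function $g$ is decreasing, $g(t/2)\le Cg(t)$, and $g(t)\le Ct^{-2\Delta}$.

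\begin{proposition}[Two nearby points]\label{prop:two}
Let $r=|z-w|>0$ and $R\ge16r$.
\begin{itemize}
\item[(i)] For both signs, $\langle V^\delta(z)V^\delta_{\pm1}(w)\rangle_{B(z,R)}\le Cg(r/\delta)^2L(R/r)^{-\lambda}$.
\item[(ii)] If $\delta\le r$, then $\langle V^\delta(z)\overline{V^\delta(w)}\rangle_{B(z,R)}\ge c(\delta/r)^{4\Delta}L(R/r)^{-\lambda}$.
\item[(iii)] For fixed $R>0$ and $x\ne0$, the limit
\[
k(x)=\lim_{\delta\to0}\,(\log1/\delta)^\lambda\langle V^\delta(z)\overline{V^\delta(z+\delta x)}\rangle_{B(z,R)}
\]
exists in $(0,\infty)$ and does not depend on $z$ or $R$. If $\beta<\pi$, the same limit without the complex conjugation is $0$.
\end{itemize}
\end{proposition}

Fix $\varrho\in(0,\infty]$ and distinct points $z_1,\dots,z_n\in D$. Let $m_j\le m_j'$ be the two smallest entries of the list formed by the distances $|z_j-z_i|$, $i\ne j$, and two copies of $\min(\varrho,d(z_j))$. Set
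\[
\Psi_\delta=\prod_{j=1}^ng(m_j/\delta)L(m_j'/m_j)^{-\lambda/2},\qquad\Psi=\prod_{j=1}^nm_j^{-2\Delta}L(m_j'/m_j)^{-\lambda/2},
\]
so that $\delta^{-2n\Delta}\Psi_\delta\le C^n\Psi$.

\begin{proposition}[Bound on the $n$-point function]\label{prop:npoint}
If $F$ is a function of $\BLS_D^\varrho$ with $|F|\le1$, then $|\langle F\prod_{j}V^\delta_{e_j}(z_j)\rangle_D|\le C^n\Psi_\delta$, where $C$ depends only on $\lambda$ and $\beta$.
\end{proposition}

We call a configuration of $n$ points \emph{paired} if $n$ is even and the points can be matched into pairs $(y_i,y_i+\delta x_i)$, with $y_i$ the point of smaller index, so that $|x_i|\le\delta^{-1/4}$ and $|y_i-y_j|\ge\delta^{1/2}$ for $i\neq j$. For small $\delta$ the matching is unique.

\begin{proposition}[Integrability]\label{prop:int}
Let $K\subset D$ be compact and $\varrho\le\dist(K,\partial D)$.
\begin{itemize}
\item[(i)] If $\Delta\le1/2$, then $\int_{K^n}\Psi\le(Cn)^n$ for all $n$.
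\item[(ii)] Let $\Delta>1/2$ and fix $n$. The integral of $v_\delta^{-n}\Psi_\delta$ over the configurations in $K^n$ that are not paired tends to $0$ with $\delta$. On paired configurations, $v_\delta^{-n}\Psi_\delta\le C\delta^{-n}\prod_ig(|x_i|)^2$. In particular, $\int_{K^n}\Psi_\delta=O(v_\delta^n)$.
\end{itemize}
\end{proposition}

We will compute norms through the formula $\|h\|_{-\alpha}^2=\iint G_\alpha(z,w)h(z)\overline{h(w)}$, where $G_\alpha=\Gamma(\alpha)^{-1}\int_0^\infty t^{\alpha-1}p_D(t,\cdot,\cdot)\,dt$ and $p_D$ is the heat kernel of the Dirichlet Laplacian. This kernel is nonnegative, and
\begin{equation}\label{eq:kernel}
G_\alpha(z,w)\le\begin{cases}C|z-w|^{2\alpha-2},&\alpha<1,\\ CL(d(z)/|z-w|),&\alpha=1,\\ C,&\alpha>1.\end{cases}
\end{equation}
The first and last bounds follow from $p_D(t,z,w)\le Ct^{-1}e^{-ct-c|z-w|^2/t}$. The middle one follows from Koebe's growth theorem, as $G_1$ is the Green's function of $D$.

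\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $\tilde V^\delta=\delta^{-2\Delta}V^\delta$, and let $K\subset D$ be compact. Let $z\in K$ and $\delta'<\delta<\dist(K,\partial D)$. By \eqref{eq:onepoint}, $V^{\delta'}(z)/V^\delta(z)$ has mean $(\delta'/\delta)^{2\Delta}$, and it is independent of $\BLS_D^\delta$. So $\mathbf 1_K\tilde V^\delta$ is a martingale as $\delta$ decreases. For $f$ bounded and supported in $K$, Propositions~\ref{prop:npoint} and~\ref{prop:int}(i) give
\[
\langle|\tilde V^\delta(f)|^n\rangle_D\le(Cn\|f\|_\infty)^n\qquad\text{for even }n.
\]
Hence $\tilde V^\delta(f)$ converges in every $L^p$. The limit has a finite exponential moment, so joint laws are determined by moments. Dominated convergence, with majorant $C^n\Psi$, identifies these moments.

\emph{Convergence in $\Sob^{-\alpha}$.} Assume \eqref{eq:cond}. Since $\alpha=1$ always satisfies \eqref{eq:cond} and the norms weaken as $\alpha$ grows, we may assume $2\Delta\le\alpha\le1$. Apply Proposition~\ref{prop:npoint} with $n=2$ and $\varrho=\infty$, and let $r=|z-w|$. If $r>d(z)/2$, then $d(w)\le3r$. Therefore $\langle\tilde V^\delta(z)\overline{\tilde V^\delta(w)}\rangle_D\le C\Theta(z,w)$ for all $\delta$, where
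\[
\Theta(z,w)=\mathbf 1_{\{r\le d(z)/2\}}\,r^{-4\Delta}L(d(z)/r)^{-\lambda}+(d(z)d(w))^{-2\Delta}.
\]
We claim that $\iint G_\alpha\Theta<\infty$. By \eqref{eq:kernel}, the integral over $w$ of $G_\alpha$ times the first term is at most
\[
Cd(z)^{2\alpha-4\Delta}\int_0^1t^{2\alpha-4\Delta-1}L(1/t)^{-\lambda'}dt,
\]
where $\lambda'=\lambda$ if $\alpha<1$ and $\lambda'=\lambda-1$ if $\alpha=1$. This is bounded in $z$ by \eqref{eq:cond}, because $\alpha=2\Delta=1$ implies $\lambda\ge4$.

For the second term we use Hardy's inequality $\int d^{-2}|f|^2\le16\int|\nabla f|^2$, valid for $f\in H_0^1(D)$ in any proper simply connected planar domain \cite{Anc}. Since $t\mapsto t^\alpha$ is operator monotone, it implies by duality that $\|h\|_{-\alpha}\le4^\alpha\|d^\alpha h\|_{L^2}$. Applying this to truncations of $d^{-2\Delta}$ bounds the contribution of the second term by $16^\alpha\int_Dd^{2\alpha-4\Delta}<\infty$. This proves the claim.

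Thus $\mathbf 1_K\tilde V^\delta$ is an $\Sob^{-\alpha}$-valued martingale bounded in second mean, and so it converges in second mean. Moreover,
\[
\sup_\delta\langle\|\mathbf 1_{D\setminus K}\tilde V^\delta\|^2_{-\alpha}\rangle_D\le C\iint_{(D\setminus K)^2}G_\alpha\Theta\to0\qquad\text{as }K\uparrow D.
\]
Hence $\tilde V^\delta$ is Cauchy in second mean. We call its limit $V$.

\emph{Optimality.} Suppose that \eqref{eq:cond} fails, so that $\alpha\le2\Delta\le1$. Fix $x_0\in D$ and a nonnegative $\varphi\in C_c^\infty(B(0,1))$ of integral one, and put $\varphi_{k,x}(z)=4^k\varphi(2^k(z-x))$. For $U=B(x_0,\varepsilon)$ with $\varepsilon<d(x_0)/4$, and for large $k$, set
\[
Z_k=\int_U|V(\varphi_{k,x})|^2dx,\qquad b_k=\iint\frac{\varphi_{k,0}(z)\varphi_{k,0}(w)}{|z-w|^{4\Delta}L(1/|z-w|)^{\lambda}}\,dz\,dw\ge c\,2^{4\Delta k}k^{-\lambda}.
\]
If $V\in\Sob^{-\alpha}$, then $\chi V\in H^{-\alpha}(\mathbb R^2)$ for every $\chi\in C_c^\infty(D)$. Since $\sum_{k\ge0}4^{-\alpha k}|\hat\varphi(2^{-k}\xi)|^2\le C(1+|\xi|)^{-2\alpha}$, this implies $\sum_k4^{-\alpha k}Z_k<\infty$. It is therefore enough to show that this series diverges almost surely.

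The correlation \eqref{eq:poisson} decreases as the domain grows, so Proposition~\ref{prop:two}(ii) gives $\langle Z_k\rangle_D\ge c|U|b_k$. In particular $\sum_k4^{-\alpha k}\langle Z_k\rangle_D=\infty$. If $|x-y|\ge2^{-k/2}$, Proposition~\ref{prop:npoint} gives
\[
\langle|V(\varphi_{k,x})|^2|V(\varphi_{k,y})|^2\rangle_D\le Cb_k^2,
\]
because each of the four points has $m_j'/m_j\ge cm_j^{-1/2}$. For all $x\in U$ we have $\langle|V(\varphi_{k,x})|^4\rangle_D\le C2^{8\Delta k}$, by Proposition~\ref{prop:npoint} with $\varrho=2^{-k}$ and Proposition~\ref{prop:int}(i), rescaled. So the pairs with $|x-y|<2^{-k/2}$ contribute $O(2^{-k}2^{8\Delta k})=o(b_k^2)$ to $\langle Z_k^2\rangle_D$. Altogether, $\langle Z_k^2\rangle_D\le C\langle Z_k\rangle_D^2$ for $k\ge k_0(\varepsilon)$, with $C$ independent of $\varepsilon$.

By the Minkowski and Paley--Zygmund inequalities applied to partial sums, the series diverges with probability at least some $p>0$ independent of $\varepsilon$. Hence the event $E$ that it diverges for every $\varepsilon$ has probability at least $p$. For any $\eta>0$, the finitely many loops of $\BLS^\eta_D$ almost surely avoid a neighborhood of $x_0$, where they only multiply $V$ by a constant phase. So $E$ is independent of $\BLS_D^\eta$ for every $\eta$, and $\IP(E)=1$ by the zero-one law.
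\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:noise}]
Let $X^\delta=v_\delta^{-1}V^\delta$ and $\kappa^2=\int_\IC k(x)\,dx$. Proposition~\ref{prop:two} gives $0<k(x)\le Cg(|x|)^2$, and $4\Delta>2$, so $\kappa\in(0,\infty)$. Take real $f_1,\dots,f_n\in C_c(D)$ supported in a compact set $K$. Take $\varrho\le\dist(K,\partial D)$ and an event $A$ determined by $\BLS_D^\varrho$.

By Propositions~\ref{prop:npoint} and~\ref{prop:int}(ii), only paired configurations contribute to the limit of $\langle\mathbf 1_A\prod_jX^\delta_{e_j}(f_j)\rangle_D$. For each matching we change variables to $(y_i,x_i)$. The Jacobian is $\delta^n$, and the new integrand is dominated by $C\prod_ig(|x_i|)^2$.

To find its pointwise limit, fix distinct $y_i$ and nonzero $x_i$. Choose $\varepsilon<\varrho/2$ so that the disks $B(y_i,\varepsilon)$ are disjoint. The loops inside these disks give independent factors, which are described by Proposition~\ref{prop:two}(iii). The other loops are independent of them and determine $A$. These other loops contribute a phase which tends to $1$ in probability. Indeed, only finitely many of them meet a disk $B(y_i,\varepsilon/2)$, and almost surely none passes through a point $y_i$. Consequently,
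\[
\lim_{\delta\to0}\Big\langle\mathbf 1_A\prod_jX^\delta_{e_j}(f_j)\Big\rangle_D=\IP(A)\sum_{\text{matchings}}\ \prod_{\{i,j\}}\kappa^2\,\mathbf 1_{\{e_i\ne e_j\text{ or }\beta=\pi\}}\int f_if_j .
\]
The sum is the corresponding moment of $\kappa W$, so the finite-dimensional distributions converge conditionally on $A$.

For $1<\alpha'<\alpha$, the quantity $\langle\|\chi X^\delta\|^2_{-\alpha'}\rangle_D$ is bounded, by \eqref{eq:kernel} and Proposition~\ref{prop:int}(ii) with $n=2$. As $\Sob^{-\alpha'}$ embeds compactly in $\Sob^{-\alpha}$, the laws are tight. Finally, any event determined by $\BLS_D$ is approximated in probability by events $A$ as above, with $\varrho\to0$.
\end{proof}

\section{Scaling limit of the spin field}\label{sec:spin}

The random walk loop measure $\tilde\mu$ gives mass $4^{-t}/t$ to each rooted nearest-neighbor loop of $t$ steps on $a\IZ^2$. Let $D$ be a bounded Jordan domain and $D_a$ the largest connected union of faces of $a\IZ^2$ contained in $D$. We identify faces with their centers. Sample a Poisson process of intensity $\lambda\tilde\mu_{D_a}$, and let $\sigma(x)=(-1)^{\sum_\gamma N_\gamma(x)}$ for a face $x$. Let $\sigma_a(z)$ be the spin of the face containing $z$. In this section $\beta=\pi$, so $\Delta=\lambda/8$ and $V,W$ are real. Formula \eqref{eq:poisson} holds for $\sigma$, with $\tilde\mu_{D_a}$ in place of $\mu_D^\delta$.

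By \cite[Theorem 4.1]{BCL}, there is $c_\lambda\in(0,\infty)$ such that, for distinct $z_1,\dots,z_n\in D$,
\begin{equation}\label{eq:BCL}
\lim_{a\to0}a^{-2n\Delta}\Big\langle\prod_j\sigma_a(z_j)\Big\rangle_{D_a}=c_\lambda^n\Big\langle\prod_jV(z_j)\Big\rangle_D .
\end{equation}
To see that the limit given there has this form, divide each side by the product of its one-point functions. By \eqref{eq:poisson}, both ratios equal the same exponential of a $\mu_D$-integral over the loops that cover at least two of the points. Both one-point functions are constant multiples of the conformal radius raised to the power $-\lambda/4$.

\begin{theorem}[Scaling limit of the spin field]\label{thm:spin}
Let $s=\min(\lambda/4,1)$, $\alpha>s$ and $\chi\in C_c^\infty(D)$. As $a\to0$, the field $\chi a^{-s}\sigma_a$ converges in law in $\Sob^{-\alpha}$ to $\chi S$, where
\[
S=\begin{cases}c_\lambda V,&\lambda<4,\\ c_4V+W,&\lambda=4,\\ W,&\lambda>4,\end{cases}
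\]
and the standard white noise $W$ is independent of $V$.
\end{theorem}

The white noise comes from the identity $\sigma(x)^2=1$. Distinct faces are handled by the following bound, also proved in Section~\ref{sec:estimates}.

\begin{proposition}[Bound on the spin correlations]\label{prop:lattice}
Let $K\subset D$ be compact and $\varrho=\dist(K,\partial D)/2$. For small $a$ and distinct faces $x_1,\dots,x_n\in K$, we have $0<\langle\prod_j\sigma(x_j)\rangle_{D_a}\le C^n\Psi_a(x_1,\dots,x_n)$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:spin}]
Let $f\in C_c^\infty(D)$ be real, and let $K\subset D$ be a compact neighborhood of its support. Let $f_x=O(a^2)$ be the integral of $f$ over the face $x$. With sums taken over distinct faces in $K$, define
\[
A_m=a^{(2-s)m}\sum_{x_1,\dots,x_m}\Big\langle\prod_j\sigma(x_j)\Big\rangle_{D_a},\qquad M_m=a^{-sm}\sum_{x_1,\dots,x_m}\Big\langle\prod_jf_{x_j}\sigma(x_j)\Big\rangle_{D_a},
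\]
and $A_0=M_0=1$. Moving each $x_j$ by at most $a/8$ changes $\Psi_a$ by a bounded factor. So sums of $a^{2m}\Psi_a$ are bounded by constant multiples of the corresponding integrals, over a slightly larger compact set.

If $\lambda>4$, Proposition~\ref{prop:int}(ii) gives $A_m=O(a^{-m}v_a^m)$, so $A_m$ and $M_m$ tend to $0$ for $m\ge1$. If $\lambda\le4$, Proposition~\ref{prop:int}(i) gives $A_m=O(1)$. Moreover, the terms having two faces within distance $\varepsilon$ contribute at most $C$ times the integral of $\Psi$ over configurations with two points within distance $2\varepsilon$. This tends to $0$ with $\varepsilon$. Bounded convergence and \eqref{eq:BCL} apply to the remaining terms, and so $M_m\to c_\lambda^m\langle V(f)^m\rangle_D$.

Now expand the $n$-th moment of $a^{-s}\sum_xf_x\sigma(x)$, and group the indices into blocks according to which faces coincide. A block of even size $k$ carries no spin, and summing over its face gives $a^{-sk}\sum_xf_x^k=O(a^{(2-s)k-2})$. This tends to $\int f^2$ if $k=2$ and $s=1$, and to $0$ otherwise. Excluding the faces occupied by the other blocks changes it by $o(1)$. A block of odd size $k\ge3$ acts as a singleton with an extra factor $O(a^{(2-s)(k-1)})$, which tends to $0$. Since the $A_m$ are bounded, the $n$-th moment equals
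\[
\sum_{0\le k\le n/2}\binom n{2k}(2k-1)!!\Big(\mathbf 1_{\{\lambda\ge4\}}\int f^2\Big)^kM_{n-2k}+o(1).
\]
This converges to the $n$-th moment of $S(f)$, which has a finite exponential moment. By linearity in $f$, the finite-dimensional distributions converge.

For tightness we bound $\langle\|\chi a^{-s}\sigma_a\|^2_{-\alpha'}\rangle_{D_a}$ for some $\alpha'\in(s,\alpha)$. If $\lambda<4$, take $\alpha'<1$ and combine \eqref{eq:kernel} with the bound $a^{-2s}\langle\sigma_a(z)\sigma_a(w)\rangle_{D_a}\le C|z-w|^{-2s}$, which follows from Proposition~\ref{prop:lattice} and is trivial within one face. If $\lambda\ge4$, then $G_{\alpha'}$ is bounded and the expectation is $O(1+A_2)$.
\end{proof}

\section{Estimates for the correlation functions}\label{sec:estimates}

The logarithmic factors come from large loops that pass close to a pair of points. For $R\ge16r$, let $\Cr(z,r,R)$ be the set of loops in $B(z,R)$ that visit both
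\[
A_1=\overline{B(z,2r)}\qquad\text{and}\qquad A_2=B(z,R)\setminus B(z,8r).
\]
On the lattice, $A_1$ and $A_2$ denote the vertices in these sets. For $r=|z-w|$ put $J(\gamma)=N_\gamma(z)-N_\gamma(w)$, and define
\[
\Phi(R/r)=\int_{\Cr(z,r,R)}(1-\cos\beta J)\,d\mu .
\]
By the invariance properties of $\mu$, the integral depends on $z,w,R$ only through $R/r$.

\begin{lemma}[Loops passing near two points]\label{lem:cross}
Uniformly in $R\ge16r$:
\begin{itemize}
\item[(i)] Both $\mu(\Cr(z,r,R))$ and $\Phi(R/r)$ equal $\log L(R/r)+O(1)$. Moreover, $\Phi(t)-\log L(t)$ has a finite limit as $t\to\infty$.
\item[(ii)] If $z,w$ are distinct faces of $a\IZ^2$, then $\int_{\Cr(z,r,R)}(1-\cos\beta J)\,d\tilde\mu\ge\log L(R/r)-C$.
\end{itemize}
\end{lemma}

\begin{proof}
We treat Brownian motion and random walk together. A loop in $\Cr(z,r,R)$ splits cyclically into $n\ge1$ inner pieces and $n$ outer pieces. An inner piece runs from an entrance into $A_1$ until the next visit to $A_2$. An outer piece runs from there until the next visit to $A_1$. Let $P_{x,y}$ and $Q_{y,x}$ be the path measures of such pieces with given endpoints, the outer ones being restricted to $B(z,R)$. Their masses $H(x,y)$ and $H'(y,x)$ are hitting probabilities, or in the continuum hitting densities with respect to arc length. Set $T=HH'$.

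On the set $\Cr_n$ of unrooted loops with $n$ inner pieces, the loop measure is the image under concatenation of
\begin{equation}\label{eq:decomp}
\frac1n\int\prod_{i=1}^nP_{x_i,y_i}Q_{y_i,x_{i+1}}\,dx_i\,dy_i,\qquad x_{n+1}=x_1,
\end{equation}
with sums in place of integrals on the lattice. In particular $\Cr_n$ has mass $\frac1n\Tr T^n$, as in \cite[Proposition 2.2]{Dub}. On the lattice, \eqref{eq:decomp} follows by moving the root to the start of one of the $n$ inner pieces. In the continuum, shift invariance allows us to replace the usual weight, one over the duration of the loop, by $1/(nt)$ if the root lies in an inner piece of duration $t$, and by $0$ otherwise. Apply the strong Markov property at the successive hitting times. Integrating over the position of the root then joins the first and last parts of the path into one inner piece weighted by its duration, which cancels the factor $1/t$.

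Next we extend $J$ to paths $\omega$ with endpoints off the segment $[z,w]$. Let $2\pi J(\omega)$ be the continuous increment of $\arg\frac{\zeta-z}{\zeta-w}$ along $\omega$, minus the difference of its principal values at the endpoints. Then $J$ is integer-valued and additive, and it vanishes on paths that avoid $[z,w]$, in particular on outer pieces. We claim that there is $\vartheta=\vartheta(\beta)<1$ such that
\begin{equation}\label{eq:contract}
\Big|\int e^{i\beta J}dP_{x,y}\Big|\le\vartheta H(x,y)
\end{equation}
for all entrance points $x$ and all $y$.

Let $\tau$ be the first time an inner piece hits $I=\{z+te^{i\pi/4}:0<t\le3r/4\}$. Let $\tau'$ be the first later time at which it hits the opposite ray $\{z-te^{i\pi/4}:t>0\}$. Let $E$ be the event that both times exist and that the piece stays in $B(z,r)$ during $[\tau,\tau']$. From any $x\in A_1$, the probability of $E$ is bounded below by an absolute constant. For Brownian motion this holds by scaling. For random walk it follows from the invariance principle when $r/a$ is large. When $r/a$ is bounded there are finitely many cases, and in each the probability is positive, since $I$ contains a corner of the face $z$ and $B(z,r)$ contains all four corners. The function $H(\cdot,y)$ is nonnegative and harmonic in $B(z,8r)$. So the Markov property at $\tau'$ and Harnack's inequality give $P_{x,y}(E)\ge pH(x,y)$ with an absolute constant $p>0$.

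On $E$, reflect the part $\omega[\tau,\tau']$ in the line containing $I$. This line is an axis of symmetry of the lattice, and the walk meets it only at vertices. The reflection is therefore an involution of $E$ preserving $P_{x,y}$, in both settings. It changes the angle swept around $z$ during $[\tau,\tau']$ from $\pm\pi$ to $\mp\pi$. It does not change the angle swept around $w$, because $w\notin B(z,r)$. Thus $J$ changes by $\pm1$, and $|\int_Ee^{i\beta J}dP_{x,y}|\le\cos(\beta/2)P_{x,y}(E)$. This proves \eqref{eq:contract} with $\vartheta=1-p(1-\cos(\beta/2))$. Together with \eqref{eq:decomp} it gives
\begin{equation}\label{eq:twisted}
\Big|\int_{\Cr_n}e^{i\beta J}\,d\nu\Big|\le\frac{\vartheta^n}n\Tr T^n,\qquad\nu\in\{\mu,\tilde\mu\}.
\end{equation}

In the continuum, $T$ is a convolution operator with a smooth kernel on the circle $\partial A_1$. Separation of variables gives its eigenvalues:
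\[
t_0=\frac{\log(R/8r)}{\log(R/2r)},\qquad t_k=4^{-|k|}\frac{\sinh(|k|\log(R/8r))}{\sinh(|k|\log(R/2r))},\quad k\in\IZ\setminus\{0\}.
\]
Each $t_k$ is at most $4^{-|k|}$ and converges as $R/r\to\infty$. Hence
\[
\mu(\Cr(z,r,R))=-\sum_{k\in\IZ}\log(1-t_k)=\log\log(R/r)+\text{const}+o(1),
\]
and $\Tr T^n\le2$. For fixed $z,w,n$, the sets $\Cr_n$ increase with $R$ and have bounded mass, so $\int_{\Cr_n}e^{i\beta J}d\mu$ converges as $R\to\infty$. By \eqref{eq:twisted}, the sum over $n$ is bounded and converges as well. This proves (i).

On the lattice, let $G$ be the Green's function of the walk killed outside $B(z,R)$, and let $G_{ij}$ be its block indexed by $A_i\times A_j$. The Markov property gives $T=G_{12}G_{22}^{-1}G_{21}G_{11}^{-1}$. This is the product of a positive semidefinite matrix and a positive definite one, so its eigenvalues are nonnegative. From any vertex of $B(z,9r)$, the walk reaches $A_1$ before leaving $B(z,R)$ with probability at least $q=1-C/L(R/r)$, by \cite[Proposition 6.4.1]{LL}. We may assume $q>0$, since otherwise (ii) is trivial. All row sums of $T$ are then at least $q$, hence so is its largest eigenvalue, and $\Tr T^n\ge q^n$. By \eqref{eq:twisted}, the integral in (ii) is at least
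\[
\sum_{n\ge1}\frac{(1-\vartheta^n)q^n}n\ge\log\frac1{1-q}-\log\frac1{1-\vartheta}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:two}]
Write the two correlations as $e^{-\lambda M^\pm}$, where $M^\pm$ is the integral of the nonnegative function $1-\cos\beta(N_\gamma(z)\pm N_\gamma(w))$ against $\mu^\delta_{B(z,R)}$. A loop of diameter at most $r$ winds around at most one of the two points. By \eqref{eq:onepoint}, such loops contribute exactly $\frac{4\Delta}\lambda\log^+(r/\delta)$ to $M^\pm$. Also, a loop with $J\ne0$ meets $[z,w]$, so it either lies in $B(z,8r)$ or belongs to $\Cr(z,r,R)$.

If $\delta\le r$, the loops in $B(z,8r)$ of diameter larger than $r$ have bounded mass, and so
\[
M^-=\tfrac{4\Delta}\lambda\log(r/\delta)+\Phi(R/r)+O(1).
\]
If $\delta>r$, the loops of $\Cr(z,r,R)$ of diameter at most $\delta$ lie in $B(z,16\delta)$, and so $M^-\ge\Phi(R/r)-\Phi(16\delta/r)$. By Lemma~\ref{lem:cross}(i), this proves (ii), and also (i) for the minus sign.

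Now let $w=z+\delta x$ with $x$ and $R$ fixed, and rescale by $1/r$. The difference $M^--\Phi(R/r)$ is the contribution of the loops in $B(z,8r)$ of diameter larger than $\delta$, minus that of the loops in $\Cr(z,r,R)$ of diameter at most $\delta$. For small $\delta$, both terms are finite and depend only on $|x|$. Since $L(R/r)\sim\log(1/\delta)$, Lemma~\ref{lem:cross}(i) gives the first part of (iii).

If $\beta=\pi$, then $M^+=M^-$. Let $\beta<\pi$ and $r_*=\max(r,\delta)$, and suppose that $R\ge16r_*$. Consider the loops with $16r_*<\diam\gamma\le R$ that wind around $z$. Those outside $\Cr(z,r_*,R)$ avoid $[z,w]$, and so they have $N_\gamma(w)=N_\gamma(z)$. Using \eqref{eq:onepoint} with $\theta=2\beta$ and Lemma~\ref{lem:cross}(i), we see that these loops contribute at least
\[
\frac{\beta(\pi-\beta)}{\pi^2}\log\frac R{16r_*}-2\log L(R/r_*)-C
\]
to $M^+$. Hence
\[
M^+\ge\tfrac{4\Delta}\lambda\log^+(r/\delta)+c\log^+(R/r_*)-C,
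\]
and this remains true if $R<16r_*$. The second part of (iii) follows. So does (i) for the plus sign, because $L(R/r)\le L(R/r_*)L(r_*/r)$.
\end{proof}

\begin{proof}[Proof of Propositions~\ref{prop:npoint} and~\ref{prop:lattice}]
Suppose that $m_j'\ge100m_j$. Then $m_j=|z_j-z_i|$ for a unique $i$, and we have $m_i=m_j$ and $|m_i'-m_j'|\le m_j$. Call $\{i,j\}$ a tight pair. Distinct tight pairs are disjoint. To each of them assign one disk $B(z_j,m_j'/4)$, with $j$ as above. To each remaining index $k$ assign the disk $B(z_k,m_k/4)$.

These disks are disjoint, lie in $D$, have diameter less than $\varrho$, and contain only their own marked points. The loops inside the different disks are independent of each other and of all remaining loops, which determine $F$. The correlation is thus bounded in absolute value by the product of the correlations in the disks.

For a tight pair, Proposition~\ref{prop:two}(i) gives at most $C$ times the two corresponding factors of $\Psi_\delta$. For a remaining index, \eqref{eq:onepoint} gives at most $C\min(1,\delta/m_k)^{2\Delta}\le Cg(m_k/\delta)$, while $L(m_k'/m_k)\le L(100)$. This proves Proposition~\ref{prop:npoint}.

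The same argument works on the lattice, once we have the two disk estimates. By \cite[Theorem 1.4]{BLV}, in a simply connected subset of $\IZ^2$ with conformal radius $r_A$ seen from a face, the loops of odd winding around that face have mass $\frac18\log r_A+O(1)$. Applied to a square, this yields
\[
\int(1-\cos\pi N_\gamma(z))\,d\tilde\mu_{B(z,R)}\ge\tfrac14\log^+(R/a)-C,
\]
which is the one-point estimate. For a pair of faces, apply this bound in $B(z,r/2)$ and in $B(w,r/2)$, and add Lemma~\ref{lem:cross}(ii). The three classes of loops involved are disjoint. So the correlation in $B(z,R)$ is at most $C(a/r)^{4\Delta}L(R/r)^{-\lambda}$, as required.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:int}]
We ignore the null set on which two distances coincide. Call $j$ a root if $m_j=\varrho$, and otherwise let $j$ point to its nearest neighbor. There are at most $n^n$ such graphs, and all their cycles have length two. We fix one graph and integrate over the corresponding configurations. In each cycle $\{i,j\}$ with $i<j$, call $i$ the leader and $j$ the follower.

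Let $k$ be neither a root nor in a cycle. Define $p(k)$ to be the nearest neighbor of $k$, replaced by its leader if that neighbor is a follower. A follower is closer to its leader than to any other point, so $|z_k-z_{p(k)}|\le2m_k$. The edges $k\to p(k)$ form a forest on the indices that are not followers.

For a cycle with leader $i$ and follower $j$, put $r=|z_i-z_j|$. Let $\ell_i$ be the minimum of $\varrho$ and the distances from $z_i$ to the other points that are not followers. The same observation gives $r\le m_i'\le\ell_i\le2m_i'$. Also $m_j'\ge\max(r,m_i'-r)\ge m_i'/2$. Therefore
\[
\Psi\le C^n\prod_{\text{cycles}}\mathbf 1_{\{r\le\ell_i\}}\,r^{-4\Delta}L(\ell_i/r)^{-\lambda}\ \prod_k|z_k-z_{p(k)}|^{-2\Delta}.
\]
On the right-hand side, each follower appears only through its own $r$. If $\Delta\le1/2$, integrating it out gives
\[
2\pi\ell_i^{2-4\Delta}\int_0^1t^{1-4\Delta}L(1/t)^{-\lambda}dt\le C,
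\]
where for $\Delta=1/2$ we use $\lambda\ge4$. We then integrate the remaining points, leaves first, and each gives at most $C$ because $2\Delta<2$. Summing over the graphs proves (i).

Now let $\Delta>1/2$, and choose $\eta>0$ with $1+\eta<\min(2\Delta,2)$. Bound the factors $L^{-\lambda/2}$ by $1$ and integrate $\Psi_\delta$ in the same order. A cycle gives $\int_\IC g(|u|/\delta)^2du=C\delta^2$. A root gives $O(\delta^{2\Delta})$. Any other point gives $C\int_{|u|\le\diam K}g(|u|/\delta)\,du=O(\delta^{1+\eta})$. So a graph that is not a perfect matching contributes $O(\delta^{n+\eta})=o(v_\delta^n)$.

For a perfect matching, use the variables $(y_i,x_i)$. The region where some $|x_i|>\delta^{-1/4}$ contributes $O(\delta^{n+\Delta-1/2})$. The region where some $|y_i-y_j|<\delta^{1/2}$ contributes $O(\delta^{n+1})$. Both are $o(v_\delta^n)$. Finally, in a paired configuration every point satisfies $m_j'/m_j\ge c\delta^{-1/4}$, so that $\Psi_\delta\le C(\log1/\delta)^{-n\lambda/2}\prod_ig(|x_i|)^2$. This proves (ii).
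\end{proof}

\end{document}
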